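\documentclass{article}
\usepackage{times, amsmath, amsthm, amssymb, mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfc}[thm]{Definition-Construction}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mmM}{\mathscr{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
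\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coind}{Coind}

\begin{document}
\title{\'Etale Splittings and the Index of Crystalline Differential Operators along Moment Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a connected reductive group $G$ act on a smooth variety $X$ in odd characteristic $p$, and let $c$ be the generic corank of the action of a Borel subalgebra. An \'etale cover of $\fg^{*(1)}$, depending only on $G$, is constructed over which the Azumaya algebra $\mD$ of crystalline differential operators on $X$ has index exactly $p^c$. No cover does better, because $p^c$ is also the largest index of $\mD$ on a fiber of the moment map. In particular, $\mD$ is trivial along the fibers of the moment map if and only if $X$ is separably spherical. The splitting descends to Hamiltonian reductions by tori. In characteristic $2$ both directions of the criterion fail.
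\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{St}, T. Stadnik proves that the sheaf $\mD$ of crystalline differential operators on a smooth toric variety $X$ becomes an equivariantly trivial Azumaya algebra on the \'etale cover $T^*X^{(1)}\times_{\ft^{*(1)}}\ft^*$. He deduces that $\mD$ is trivial on the fibers of the moment map, answering a question of D. Nadler, and carries both statements over to hypertoric varieties. The model for these results is the theorem of R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin that differential operators on a flag variety are trivial along Springer fibers (\cite[5.1.1]{BMR}). The present article treats the same question for an arbitrary smooth variety $X$ with an action of a connected reductive group $G$, in every odd characteristic $p$.

The answer depends on a single number. Let $\fb$ be the Lie algebra of a Borel subgroup and put
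$$c=\min_{x\in X}\ \dim\,(T_xX/\fb x).$$
Main Theorem 1 (\ref{main1}) produces a surjective \'etale map $S\to\fg^{*(1)}$, independent of $X$, such that
$$\ind\big(\mD|_{T^*X^{(1)}\times_{\fg^{*(1)}}S}\big)\;=\;\max_{\chi\in\fg^{*(1)}}\ \ind\big(\mD|_{\mu^{-1}(\chi)}\big)\;=\;p^{c},$$
where $\mu$ is the moment map. Varieties with $c=0$ are called \textit{separably spherical}. They include toric varieties, flag varieties, and all smooth equivariant embeddings of symmetric spaces and of reductive groups (see \cite{Hu}). Thus $\mD$ is trivial along the fibers of $\mu$ precisely when $X$ is separably spherical. In that case there is also an equivariant statement, which for a torus is the first main theorem of \cite{St}. Main Theorem 2 (\ref{main2}) extends the hypertoric theorem of \cite{St} in the same way. Odd primes which are bad for $G$, or which divide the order of the Weyl group, are allowed. The prime $2$ has to be excluded, and the cover cannot in general be finite.

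Several other splitting theorems are known. Partial flag varieties are treated in \cite{BMR2}, and generic Hitchin fibers in \cite{BB}. Ogus and Vologodsky \cite{OV} obtain \'etale splittings from a splitting of the Cartier operator. McBreen and Webster \cite{MW} use Stadnik's splitting on formal neighborhoods to construct tilting bundles. Kubrak and Travkin \cite{KT} prove that the Azumaya algebras attached to $1$-forms on a smooth variety split \'etale locally on the base of any proper map with $R^1\mO=R^2\mO=0$. That result does not apply here, since $\mu$ is usually not proper. In the negative direction, Zhang \cite{Zh} gives graphs of $1$-forms on proper varieties over which $\mD$ is not trivial. Neither the spherical case, nor its converse, nor the value of the index seems to have been known.

Following \cite{BMR}, the cover is built from the simple projective modules of the reduced enveloping algebras, and the upper bound is thereby reduced to a multiplicity of the Steinberg module. The new ingredient is a virtual vector bundle, made from exterior powers of $\fg$ and of the tangent and cotangent bundles, for which this multiplicity is exactly $p^c$. It is computed by a Lie algebra version of Popov's contraction \cite{Po}. The lower bound comes from moving a twisted conormal bundle into a single fiber of $\mu$, an argument modeled on Knop's study of moment maps in characteristic zero \cite{Kn}.

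Section two fixes notation. Section three constructs the cover and proves the two bounds. Section four treats Hamiltonian reductions, and section five contains the counterexamples. The localization questions of \cite{St} are not considered.

\section{Conventions}

The ground field $\kk$ is algebraically closed of characteristic $p$, and $p>2$ unless stated otherwise. Points are closed points, and those of a variety are identified with those of its Frobenius twist. An \textit{\'etale cover} is a surjective \'etale map of finite type.

Fix a connected reductive group $G$ with Borel subgroup $B=TN$. Let $\Phi^+$ be the set of roots in $\fn$, let $d=\dim N$, and let $\rho$ be the half-sum of $\Phi^+$, also regarded as an element of $\ft^*$. Root vectors $y_\alpha$ are normalized so that $h_\alpha=[y_\alpha,y_{-\alpha}]$ is the coroot. Extension by zero on root spaces embeds $\ft^*$ in $\fg^*$. Put $\ft_{\Fp}=\{h\in\ft: h^{[p]}=h\}$. Every restricted subalgebra of $\ft$ is spanned by elements of $\ft_{\Fp}$, so there are only finitely many.

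The enveloping algebra $U(\fg)$ is viewed as a locally free sheaf of algebras on $\fg^{*(1)}$. Its fiber at $\chi$ is the Frobenius algebra
$$u_\chi(\fg)=U(\fg)/(y^p-y^{[p]}-\chi(y)^p)$$
(see \cite{FP}). The map $AS:\ft^*\to\ft^{*(1)}$ is defined by $h\mapsto h^p-h^{[p]}$. For a restricted subalgebra $\fh$ and a restricted $\fh$-module $V$, write $\Coind_\fh^\fg V=\Hom_{u_0(\fh)}(u_0(\fg),V)$.

Throughout, $X$ is a smooth connected $G$-variety of dimension $n$, and $c$ is the number defined in the introduction. The vector field given by $y\in\fg$ is $y_X$. For a subalgebra $\mathfrak s\subset\fg$, the image and kernel of $\mathfrak s\to T_xX$ are $\mathfrak sx$ and $\mathfrak s_x$. The image of $\fb_x$ in $\fb/\fn=\ft$ is denoted $\ft(x)$. The Liouville form on $T^*X$ is $\theta$, and $\mu$ denotes both the moment map $\mu(x,\xi)(y)=\xi(y_X(x))$ and its Frobenius twist. By \cite[2.2.3]{BMR}, $\mD$ is an Azumaya algebra of degree $p^n$ on $T^*X^{(1)}$. The assignment $y\mapsto y_X$ gives a map of $\mO_{T^*X^{(1)}}$-algebras $\mu^*U(\fg)\to\mD$.

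Let $\mA$ be an Azumaya algebra of degree $D$. An $\mA$-module has \textit{reduced rank} $m$ if it is locally free of constant rank $mD$ over the base. The \textit{index} $\ind(\mA)$ is the greatest common divisor of the reduced ranks which occur. It is Morita invariant, equals $\ind(\mA^{op})$, and is divisible by the index of any pullback of $\mA$. The algebra is \textit{trivial} if it has a module of reduced rank $1$.

\section{$\mD$-modules on $G$-varieties}

\subsection{An equivariant \'etale cover of $\fg^{*(1)}$}

\begin{dfc}\label{idem}
Let $E'\to\fg^{*(1)}$ be the scheme parametrizing central idempotents $\epsilon$ of $U(\fg)$ such that $\epsilon U(\fg)$ is an Azumaya algebra of degree $p^d$. It is a locally closed, $G$-stable subscheme of the total space of $U(\fg)$.

The map $E'\to\fg^{*(1)}$ is \'etale. Indeed, an idempotent lifts along any nilpotent thickening. A lift $\epsilon$ of a central idempotent is central, because $\epsilon U(\fg)(1-\epsilon)$ and $(1-\epsilon)U(\fg)\epsilon$ are direct summands with zero reduction. The lift is then unique, and the Azumaya condition is open.

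Since $u_\chi(\fg)$ is self-injective, a simple projective module forms a block. So the points of $E'$ over $\chi$ are the simple projective $u_\chi(\fg)$-modules of dimension $p^d$. Write $\epsilon$ for the tautological idempotent and $\mU=\epsilon U(\fg)$ for the resulting $G$-equivariant Azumaya algebra on $E'$.
\end{dfc}

\begin{dfc}\label{verma}
For $\chi\in\fn^\perp$ and $\lambda\in\ft^*$ with $AS(\lambda)=\chi|_\ft$, define the baby Verma module
$$Z_\chi(\lambda)=u_\chi(\fg)\otimes_{u_\chi(\fb)}\kk_{\lambda-\rho}.$$
These modules and their $G$-conjugates form a vector bundle of rank $p^d$ on the smooth irreducible variety
$$\Pi=G\times^B\big(\fn^{\perp(1)}\times_{\ft^{*(1)}}\ft^*\big).$$
The map $\Pi\to\fg^{*(1)}$ is proper. It is also dominant, hence surjective: as $\alpha(h_\alpha)=2\neq0$, there is $a\in\ft^*$ with all $a(h_\alpha)\neq 0$, and then $\fg a+\ft^*=\fg^*$.

Let $\Pi'$ be the open and closed subset of $\Pi\times_{\fg^{*(1)}}E'$ on which $\epsilon$ acts on the baby Verma module as the identity. The map $\Pi'\to\Pi$ is \'etale and injective. It therefore identifies $\Pi'$ with a $G$-stable open subset of $\Pi$, namely the locus where the baby Verma module is simple and projective. The map $\Pi'\to E'$ is proper.
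\end{dfc}

The next lemma is well known under restrictions on $p$ (see \cite{FP} and \cite[Section 5.2]{BMR}). A proof is included to cover all odd primes.

\begin{lem}\label{proj}
If $\lambda(h_\alpha)\notin\Fp^\times$ for every root $\alpha$, then $Z=Z_\chi(\lambda)$ is simple and projective. If moreover $\chi\in\ft^*$, then $Z^{\fn}$ is one-dimensional.
\end{lem}
\begin{proof}
The closure of $T\chi$ contains $\chi|_\ft\in\ft^*$. Since $\Pi'$ is open and $T$-stable, it may be assumed that $\chi\in\ft^*$.

For a Borel subalgebra $\fb_1\supset\ft$ with half-sum $\rho_1$, let $Z_{\fb_1}$ be the module induced from its character $\lambda-\rho_1$, with generator $v$. If $\alpha$ is simple for $\fb_1$, then
$$y_\alpha y_{-\alpha}^jv=j(\lambda(h_\alpha)-j)\,y_{-\alpha}^{j-1}v,$$
and the coefficient is nonzero for $0<j<p$. Hence $y_{-\alpha}^{p-1}v$ generates $Z_{\fb_1}$. It is an eigenvector for $\fb_2=s_\alpha\fb_1$ of weight $\lambda-\rho_1+\alpha=\lambda-\rho_2$, so $Z_{\fb_1}\cong Z_{\fb_2}$. Passing step by step from $\fb$ to the opposite Borel subalgebra $\fb^-$ shows that $Z$ is free of rank one over $u_0(\fn)$. Thus $Z^\fn$ is the line through the generator of $Z$. Every nonzero submodule contains an $\fn$-invariant vector, so $Z$ is simple.

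Any simple $u_\chi(\fg)$-module $L$ has a one-dimensional $\fb^-$-quotient $\kk_\tau$, and so embeds in $I=\Hom_{u_\chi(\fb^-)}(u_\chi(\fg),\kk_\tau)$. The module $I$ has dimension $p^d$ and is injective over $u_0(\fn)$. In any extension of $Z$ by $I$, the generator of $Z$ therefore lifts to an $\fn$-invariant weight vector. Hence $\Ext^1(Z,I)=0$. Also $\Hom(Z,I/L)=0$ by dimension. It follows that $\Ext^1(Z,L)=0$, so $Z$ is projective.
\end{proof}

In particular, the Steinberg module $\St=Z_0(0)$ is simple and projective, and $Z_0(\lambda)\not\cong\St$ for $\lambda\neq0$.

\begin{df}
Let $\ft'$ be the Lie algebra of the torus $T\cap[G,G]$. Call $\lambda\in\ft^*$ \textit{strict} if it takes no value in $\Fp^\times$ on $\ft_{\Fp}$, and \textit{admissible} if it takes no such value on $\ft'_{\Fp}$.
\end{df}

Both conditions are open. Given $\lambda$, restrict it to the subspace $\{h\in\ft_{\Fp}:\lambda(h)\in\Fp\}$ and extend the result to an $\Fp$-linear form $\tau:\ft_{\Fp}\to\Fp$. Then $\lambda-\tau$ is strict and $AS(\lambda-\tau)=AS(\lambda)$. If $\lambda$ is admissible, then $\tau$ can be chosen to vanish on $\ft'$, so that $\tau=d\nu$ for a character $\nu$ of $G$.

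By \ref{proj}, the points of $\Pi$ with admissible $\lambda$ lie in $\Pi'$. Let $E\subset E'$ be their image.

\begin{pro}
The set $E$ is open, and $E\to\fg^{*(1)}$ is a $G$-equivariant \'etale cover.
\end{pro}
\begin{proof}
Let $\Pi'\to\Pi''\to E'$ be the Stein factorization. Each component of $\Pi'$ dominates $\fg^{*(1)}$, hence a component of $E'$. As $E'$ is normal, the finite map $\Pi''\to E'$ is open by the going-down theorem. The map $\lambda:\Pi'\to\ft^*$ factors through $\Pi''$ because $\ft^*$ is affine. So $E$ is the image of an open subset of $\Pi''$. Finally, $\Pi\to\fg^{*(1)}$ is surjective and every fiber of $AS$ contains a strict element, so $E\to\fg^{*(1)}$ is surjective.
\end{proof}

\begin{df}
$Y=T^*X^{(1)}\times_{\fg^{*(1)}}E$.
\end{df}

This is a $G$-equivariant \'etale cover of $T^*X^{(1)}$. For each character $\nu$ of $G$ it contains a copy $X_\nu=X^{(1)}\times\{\St\otimes d\nu\}$ of the zero section.

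\begin{lem}\label{conn}
Every connected component of $Y$ contains some $X_\nu$.
\end{lem}
\begin{proof}
The components are $G$-stable. So each contains a point $((x,\xi),Z_\chi(\lambda))$ with $\chi=\mu(x,\xi)\in\fn^\perp$ and $\lambda=d\nu+\lambda_0$, where $\lambda_0$ is strict. The linear map $(\fn x)^\perp\to\ft^*$, $\xi'\mapsto\mu(x,\xi')|_\ft$, has image $\ft(x)^\perp$. For $h\in\ft(x)\cap\ft_{\Fp}$ this gives $\lambda_0(h)^p-\lambda_0(h)=\chi(h)^p=0$, and so $\lambda_0(h)=0$ by strictness. Thus $\lambda_0\in\ft(x)^\perp$.

Consider the pairs $(\xi',\lambda')\in(\fn x)^{\perp(1)}\times\ft(x)^\perp$ with $\lambda'$ strict and $AS(\lambda')=\mu(x,\xi')|_\ft$. They form an affine bundle over an open subset of $\ft(x)^\perp$, hence a connected variety. It maps to $Y$ by
$$(\xi',\lambda')\mapsto\big((x,\xi'),\,Z_{\mu(x,\xi')}(d\nu+\lambda')\big).$$
The pair $(\xi,\lambda_0)$ goes to the given point, and $(0,0)$ goes to a point of the connected set $X_\nu$.
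\end{proof}

\subsection{Multiplicities of the Steinberg module}

Let $X^\circ$ be the $B$-stable dense open set on which both $\dim\fb x$ and $\dim\fn x$ are maximal.

\begin{lem}\label{generic}
The subalgebra $\ft(x)$ is the same for all $x\in X^\circ$, and $\fb_x$ acts trivially on $T_xX/\fb x$.
\end{lem}
\begin{proof}
On $X^\circ$ the spaces $\fb_x$ and $\fn_x$ form vector bundles. So $x\mapsto\ft(x)$ is a morphism to a Grassmannian with finitely many values, and it is constant. Near $x$, the field $y_X$ with $y\in\fb_x$ can be written as $\sum f_iy_{i,X}$ with $y_i\in\fb$ and $f_i(x)=0$. For any local vector field $v$ this gives $[y_X,v](x)=-\sum v(f_i)(x)\,y_{i,X}(x)\in\fb x$.
\end{proof}

\begin{dfc}
Fix $r\geq0$, and let $\ell_j$ be the coefficient of $t^j$ in $\prod_{i=1}^r(1+z_it)(1+z_i^{-1}t)$. For $j\leq r$, this is the $j$-th elementary symmetric function of the elements $z_i+z_i^{-1}$ plus an integer combination of lower ones. Hence there is a polynomial $F_r$ with integer coefficients such that
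$$F_r(\ell_1,\dots,\ell_r)=\prod_{i=1}^r\big(z_i^{(p-1)/2}+z_i^{(p-3)/2}+\dots+z_i^{-(p-1)/2}\big).$$
Let $M$ be a class in the Grothendieck ring of $G$-equivariant vector bundles on $X$, or of restricted (possibly graded) modules over a subalgebra of $\fg$. Put $W=[\fg]-M-M^*+m$, where the integer $m$ is chosen so that $W$ has rank $2r$, and define
$$\sigma_r(M)=(\det M)^{(p-1)/2}\cdot F_r(\Lambda^1W,\dots,\Lambda^rW).$$
\end{dfc}

Below, $[V:\St]$ denotes composition multiplicity, extended additively to virtual modules.

\begin{lem}\label{key}
Let $\fh\subset\fg$ be a restricted subalgebra with $[\fh\cap\fb,\fg]\subset\fh+\fb$, and let $r=\dim(\fh\cap\fn)$. Then
$$\big[\Coind_\fh^\fg\sigma_r(\fg/\fh):\St\big]=p^{\dim\fg/(\fh+\fb)}.$$
\end{lem}
\begin{proof}
Choose a cocharacter $\gamma$ of $T$ taking distinct positive values on $\Phi^+$. The subalgebras $\fh_t=\gamma(t)\fh$ extend to a family of restricted subalgebras over $\mathbb{A}^1$. The limit $\fh_0$ is spanned by the terms of lowest $\gamma$-weight of the elements of $\fh$. Consequently $\fh_0$ is $T$-stable, and $\fh_t\cap\fb$ and $\fh_t\cap\fn$ have constant dimension on $\mathbb{A}^1$. In particular the hypothesis passes to $\fh_0$.

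The class $\sigma_r(\fg/\fh_t)$ is a fixed integer combination of tensor products of exterior powers of $\fg$, $\fg/\fh_t$ and $(\fg/\fh_t)^*$. Coinducing any one of these gives a flat family of $u_0(\fg)$-modules over $\mathbb{A}^1$. In such a family the multiplicity of $\St$ is the rank of an idempotent, so it is constant. It therefore suffices to treat the case that $\fh$ is $T$-stable.

In this case set
$$\Psi=\{\alpha\in\Phi^+:y_\alpha\in\fh\},\qquad\Gamma=\{\beta\in\Phi^+:y_{-\beta}\notin\fh\},$$
so that $|\Psi|=r$ and $|\Gamma|=\dim\fg/(\fh+\fb)$. Let $\Xi\subset X^*(T)$ be the lattice of characters whose differential vanishes on $\fh\cap\ft$. The hypothesis implies $\Gamma\subset\Xi$.

Work with $X^*(T)$-graded restricted modules over $\fh+\ft$ on which $\ft$ acts through the grading. Each $a\in\Xi$ defines such a module $\kk_a$ with trivial action of $\fh$. Hence the graded class
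$$M=[\fg/\fh]+\sum_{\beta\in\Gamma}(1-[\kk_{-\beta}])$$
restricts to $[\fg/\fh]$ over $\fh$. Its character is $\sum_{\alpha\in\Phi^+\setminus\Psi}e^\alpha$ plus a constant. The associated class $W$ thus has character $\sum_{\alpha\in\Psi}(e^\alpha+e^{-\alpha})$. With $q(\alpha)=1+e^{-\alpha}+\dots+e^{-(p-1)\alpha}$, it follows that
$$\operatorname{ch}\sigma_r(M)=e^{(p-1)\rho}\prod_{\alpha\in\Psi}q(\alpha).$$

Let $R$ be a set of representatives of $\Xi/pX^*(T)$. For any graded module $V$ as above,
$$\Coind_\fh^\fg V\cong\bigoplus_{a\in R}\Coind_{\fh+\ft}^\fg(V\otimes\kk_a),$$
and the right side is a $G_1T$-module. The weights of $\fg/(\fh+\ft)$ are $\Phi^+\setminus\Psi$ and $-\Gamma$. So $\Coind_\fh^\fg\sigma_r(\fg/\fh)$ is the restriction of a virtual $G_1T$-module with character
\begin{equation}\label{char}
\Big(e^{(p-1)\rho}\prod_{\alpha\in\Phi^+}q(\alpha)\Big)\cdot\Big(\prod_{\beta\in\Gamma}q(-\beta)\Big)\cdot\sum_{a\in R}e^a .
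\end{equation}
Simple $G_1T$-modules are classified by their highest weights \cite[II.9.6]{Ja}, so a virtual $G_1T$-module is determined by its character. The first factor of (\ref{char}), multiplied by $e^b$, is the character of a graded lift of $Z_0(db)$. That module contains $\St$ once if $b\in pX^*(T)$, and not at all otherwise. The second factor is a sum of $p^{|\Gamma|}$ monomials $e^{b}$ with $b\in\Xi$, and for each of them exactly one $a\in R$ has $a+b\in pX^*(T)$. The multiplicity is therefore $p^{|\Gamma|}$.
\end{proof}

For $x\in X$ with local parameters $t_1,\dots,t_n$, let $A_x=\mO_{X,x}/(t_1^p,\dots,t_n^p)$. This is a restricted $\fg$-module, and so is $\mV\otimes_{\mO_X}A_x$ for any equivariant vector bundle $\mV$.

\begin{pro}\label{mult}
Let $x\in X^\circ$ be a general point, and put $s=\dim\fg x$ and $r=\dim\fn_x$.
\begin{enumerate}
\item The module $\mV\otimes A_x$ has a filtration with $p^{n-s}$ subquotients, each isomorphic to $\Coind_{\fg_x}^\fg(\mV|_x)$.
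\item $[\sigma_r(\mT_X)\otimes A_x:\St]=p^c$.
\end{enumerate}
\end{pro}
\begin{proof}
The $\kk(X)$-span of the fields $y_X$ has dimension $s$ and is closed under brackets and $p$-th powers. By Jacobson's Galois correspondence \cite[IV.8]{Jac}, $\kk(X)$ has degree $p^s$ over the field of $\fg$-invariants. So there are $\fg$-invariant rational functions $t_{s+1},\dots,t_n$ with independent differentials. After subtracting constants, they extend to a system of parameters $t_1,\dots,t_n$ at the general point $x$, and $\fg x$ is spanned by $\partial_1,\dots,\partial_s$.

The monomials in $t_{s+1},\dots,t_n$ filter $\mV\otimes A_x$ by $p^{n-s}$ copies of $\mV\otimes\bar A$, where $\bar A=\kk[t_1,\dots,t_s]/(t_i^p)$. Evaluation at $x$ is $\fg_x$-equivariant and induces a map $\mV\otimes\bar A\to\Coind_{\fg_x}^\fg(\mV|_x)$. If $v\in\mV\otimes\bar A$ vanishes to order exactly $j>0$, then some $yv$ with $y\in\fg$ vanishes to order exactly $j-1$. So the map is injective, and it is bijective by dimension. This proves the first statement.

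The algebra $\fg_x$ acts trivially on $T_xX/\fg x$, since $dt_{s+1},\dots,dt_n$ are invariant. Hence $\sigma_r(\mT_X)|_x=\sigma_r(\fg/\fg_x)$. By \ref{generic}, $\fg_x$ satisfies the hypothesis of \ref{key}. The multiplicity in the second statement is therefore $p^{n-s}\cdot p^{\dim(\fg x/\fb x)}=p^c$.
\end{proof}

\subsection{Modules on the \'etale cover}

Let $\mV$ be an equivariant vector bundle on $X$. The right $\mD$-module $\mV\otimes_{\mO_X}\mD$ has a commuting left action of $\fg$, given by
$$y(v\otimes D)=yv\otimes D+v\otimes y_XD .$$
The element $y^p-y^{[p]}$ of $U(\fg)$ is primitive and kills $\mV$, so it acts by the central element $y_X^p-y_X^{[p]}$ of $\mD$. Thus $\mV\otimes\mD$ is a $G$-equivariant module over $\mu^*U(\fg)\otimes\mD^{op}$, locally free on $T^*X^{(1)}$. The derivative of the $G$-action on it is
\begin{equation}\label{hc}
b\mapsto yb-by_X .
\end{equation}
After pulling back to $Y$, the direct summand $\mE(\mV)=\epsilon(\mV\otimes\mD)$ is an equivariant locally free module over the Azumaya algebra $\mU\otimes\mD^{op}$, which has degree $p^{d+n}$.

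\begin{pro}\label{upper}
There are $G$-equivariant $\mU\otimes\mD^{op}$-modules $\mE^+$ and $\mE^-$ on $Y$ whose reduced ranks satisfy $m^+-m^-=p^c$. On each component of $Y$ they have the form $\mE(\mV)$.
\end{pro}
\begin{proof}
Take $x$ and $r$ as in \ref{mult}. Write $\sigma_r(\mT_X)=[\mV^+]-[\mV^-]$ with $\mV^\pm$ equivariant vector bundles, and set $m^\pm=[\mV^\pm\otimes A_x:\St]$. Then $m^+-m^-=p^c$.

For each component of $Y$, use \ref{conn} to choose $X_\nu$ inside it, and define $\mE^\pm=\mE(\mV^\pm\otimes\nu)$ there. The rank may be computed at the point $x$ of $X_\nu$. The fiber of $\mD$ at $(x,0)$ is $\End_\kk(A_x)$, so the fiber of $\mE^\pm$ is
$$\epsilon(\mV^\pm\otimes\nu\otimes A_x)\otimes_\kk A_x^*,$$
where $\epsilon$ is the block idempotent of $\St\otimes d\nu$. This space has dimension $m^\pm p^{d+n}$.
\end{proof}

When $c=0$, a standard determinant construction turns this pair into a splitting bundle.

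\begin{lem}\label{det}
If an Azumaya algebra $\mA$ has modules $\mE^\pm$ of reduced ranks $m^\pm$ with $m^+-m^-=1$, then it has a module $\mE$ of reduced rank $1$. If $\mA$ and $\mE^\pm$ are equivariant, so is $\mE$. In particular, $\mA$ is trivial if and only if $\ind(\mA)=1$.
\end{lem}
\begin{proof}
\'Etale locally choose a module $\mS$ of reduced rank $1$, put $\mF^\pm=\mathcal{H}om_\mA(\mS,\mE^\pm)$, and set
$$\mE=\mS\otimes\det\mF^+\otimes(\det\mF^-)^{-1}.$$
Any two choices of $\mS$ are locally isomorphic. An automorphism of $\mS$ is a unit $u$, and it acts on $\mE$ by $u^{1-m^++m^-}=1$. So the local modules glue canonically. The construction commutes with base change and with isomorphisms of the data, which gives equivariance. If $\ind(\mA)=1$, suitable $\mE^\pm$ are obtained by taking direct sums.
\end{proof}

\subsection{The index along fibers of the moment map}

\begin{lem}\label{form}
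Let $Q$ be a smooth variety and $f:Q\to T^*X$ a morphism. Then $f^{(1)*}\mD$ is Morita equivalent to the restriction of $\mD_Q$ to the graph of $(f^*\theta)^{(1)}$. In particular, its Morita class depends only on the form $f^*\theta$.
\end{lem}
\begin{proof}
By \cite[Proposition 3.7]{BB}, for any map $Q\to X$ of smooth varieties the pullbacks of $\mD_X$ and $\mD_Q$ to $(Q\times_XT^*X)^{(1)}$ are Morita equivalent. Restrict this equivalence to the section defined by $f$.
\end{proof}

Let $\ft_0$ be the common value of $\ft(x)$ on $X^\circ$. Call $a\in\ft_0^\perp\subset\ft^*$ \textit{general} if $a(h_\alpha)\neq0$ for every root with $h_\alpha\notin\ft_0$. Such elements form a dense open subset of $\ft_0^\perp$. Fix one, and put
$$C=\{(x,\xi)\in T^*X^\circ:\ \mu(x,\xi)|_\fb=a|_\fb\}.$$
Since $a$ vanishes on each $\fb_x$, this is an $N$-stable affine bundle of rank $c$ over $X^\circ$.

\begin{lem}\label{conormal}
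The index of $\mD|_{C^{(1)}}$ is divisible by $p^c$.
\end{lem}
\begin{proof}
Choose \'etale coordinates on a dense open set such that $\partial_1,\dots,\partial_c$ span a complement to $\fb x$. Their symbols are coordinates on the fibers of $C$, so the function field of $C^{(1)}$ is $F=\kk(X)^p(\partial_1^p,\dots,\partial_c^p)$. The ring generated by $\kk(X)$ and $\partial_1,\dots,\partial_c$ is a domain, free of rank $p^{n+c}$ over its central subring $\kk(X)^p[\partial_1^p,\dots,\partial_c^p]$. Its localization is a division algebra of dimension $p^{n+c}$ over $F$, which maps to the generic fiber of $\mD|_{C^{(1)}}$. So the rank of every module is divisible by $p^{n+c}$.
\end{proof}

\begin{lem}\label{move}
There is a morphism $f:C\to\mu^{-1}(a)_{red}$ with $f^*\theta=\theta|_C$.
\end{lem}
\begin{proof}
The first step is to show that $\mu(C)\subset Na$. Choose $h\in\ft_0$ such that $\alpha(h)=0$ only for the roots which vanish on $\ft_0$. Let $(x,\xi)\in C$, and lift $h$ to $\fb_x$. The semisimple part of this lift lies in the restricted subalgebra $\fb_x$ and is $N$-conjugate to $h$ (\cite[10.6, 11.8]{Bo}). After translating $(x,\xi)$ by $N$, it may thus be assumed that $h\in\fb_x$.

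By \ref{generic}, $h$ acts trivially on $T_xX/\fb x$. It also acts trivially on $\fb x/\fn x$, hence nilpotently on $T_xX/\fn x$. The $h$-equivariant map $\fg\to T_xX/\fn x$ therefore kills every $y_\alpha$ with $\alpha(h)\neq0$. As $\xi$ vanishes on $\fn x$, the element $\mu(x,\xi)$ lies in the affine space $\mathbb{A}$ of $h$-invariant elements of $a+\fb^\perp$.

Let $N_h$ be the group generated by the positive root subgroups with $\alpha(h)=0$. It fixes $h$ and preserves $\mathbb{A}$. Each of these roots vanishes on $\ft_0$, while $\alpha(h_\alpha)=2\neq0$. So $h_\alpha\notin\ft_0$ and $a(h_\alpha)\neq0$. The vectors $y_\alpha a$ therefore span the tangent space of $\mathbb{A}$, and $N_ha$ is open in $\mathbb{A}$. Orbits of unipotent groups on affine varieties are closed, so $N_ha=\mathbb{A}$. This completes the first step.

The stabilizer of $a$ in $\fn$ is spanned by the $y_\alpha$ with $a(h_\alpha)=0$, and the corresponding root subgroups fix $a$. So the stabilizer of $a$ in $N$ is smooth. Being $T$-stable, it is the product of these root subgroups, and the product of the remaining positive root subgroups maps isomorphically onto $Na$ (\cite[14.4]{Bo}). Hence there is a morphism $u:C\to N$ with $\mu(z)=u(z)a$. Define $f(z)=u(z)^{-1}z$.

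The form $\theta$ is $N$-invariant, and its value on the vector field given by $y\in\fn$ is $\pm\mu(\cdot)(y)$, which vanishes on $C$. So the pullbacks of $\theta$ under the action and under the projection $N\times C\to T^*X$ agree. This gives $f^*\theta=\theta|_C$.
\end{proof}

Fix an \'etale cover $S\to E$ which trivializes $\mU$. Like $E$ and $\mU$, it is independent of $X$.

\begin{thm}\label{main1}(Main Theorem 1)
Let $p>2$, let $G$ be a connected reductive group, and let $X$ be a smooth connected $G$-variety.
\begin{enumerate}
\item The algebra $\mU\otimes\mD^{op}$ on $Y$, and the pullback of $\mD$ to $T^*X^{(1)}\times_{\fg^{*(1)}}S$, both have index $p^c$.
\item The index of $\mD$ on any fiber of $\mu$, and on the formal neighborhood of that fiber, divides $p^c$. It equals $p^c$ on the fiber over any general $a\in\ft_0^\perp$, and also on the underlying reduced scheme.
\item For every \'etale cover $S'\to\fg^{*(1)}$, the index of $\mD$ on $T^*X^{(1)}\times_{\fg^{*(1)}}S'$ is divisible by $p^c$.
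\end{enumerate}
\end{thm}
\begin{proof}
By \ref{upper}, the index of $\mU\otimes\mD^{op}$ divides $p^c$. Since $\mU$ is trivial on $S$, so does the index of $\mD$ on $T^*X^{(1)}\times_{\fg^{*(1)}}S$. The formal neighborhood of any point of $\fg^{*(1)}$ lifts to $S$, which gives the upper bounds in the second statement.

By \ref{form} and \ref{move}, $\mD|_{C^{(1)}}$ is Morita equivalent to a pullback of the restriction of $\mD$ to the reduced fiber over $a$. By \ref{conormal}, the index on that reduced fiber is divisible by $p^c$. The choice of a point of $S'$ or of $E$ above $a$ lifts the fiber to the corresponding cover of $T^*X^{(1)}$, and $\mU$ is a constant matrix algebra on the lift to $Y$. This gives all the lower bounds.
\end{proof}

\begin{cor}\label{crit}
For $p>2$ the following are equivalent.
\begin{enumerate}
\item $X$ is separably spherical.
\item $\mD$ and $\mU$ are $G$-equivariantly Morita equivalent on $Y$.
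\item The pullback of some \'etale cover of $\fg^{*(1)}$ trivializes $\mD$.
\item $\mD$ is trivial on the formal neighborhood of every fiber of $\mu$.
\item $\mD$ is trivial on every reduced fiber of $\mu$.
\end{enumerate}
\end{cor}
\begin{proof}
The first condition implies the second by \ref{upper} and \ref{det}. The second implies the third by pulling back to $S$, and the fourth and fifth follow in turn by restriction. The fifth forces $c=0$ by \ref{main1}.
\end{proof}

\begin{rem}\label{torus}
If $G=T$, then $E=\ft^*$, $\mU=\mO_E$, and $Y$ is the Artin-Schreier cover of \cite{St}. The second condition is then the conclusion of the first main theorem of that paper. For a torus the proofs above also work when $p=2$, with $\rho=0$ and $\sigma_r=1$.
\end{rem}

\section{Hamiltonian reductions}

\subsection{The reduced algebra}

Let $K$ be a torus acting on $X$ and commuting with $G$, and let $\lambda\in\fk^*$. Let $\Omega$ be a nonempty $G\times K$-stable open subscheme of the fiber of $T^*X^{(1)}\to\fk^{*(1)}$ over $AS(\lambda)$, and suppose that there is a $K^{(1)}$-torsor $\Omega\to\mmM$. The $G$-action and the moment map descend to $\mmM$.

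On $\Omega$, the assignment $y\mapsto y_X-\lambda(y)$ defines a homomorphism $u_0(\fk)\to\mD$. Let $\pi$ be the image of the idempotent of the trivial character. The invariants in $\mD|_\Omega$ of the Frobenius kernel $K_1$ form the centralizer of $\fk$, and the quotient of this centralizer by the elements $y_X-\lambda(y)$ is $\pi\mD\pi$.

\begin{df}
Let $\mA_\lambda$ be the $G$-equivariant sheaf of algebras on $\mmM$ obtained by descending $\pi\mD\pi$.
\end{df}

This is the quantum Hamiltonian reduction of $\mD$, as in \cite{BFG} and \cite{St}.

\begin{lem}\label{corner}
The idempotent $\pi$ has rank $p^{n-\dim K}$ in each fiber of $\mD|_\Omega$, viewed as a matrix algebra. Hence $\mA_\lambda$ is an Azumaya algebra of that degree.
\end{lem}
\begin{proof}
Apply section three to the group $K$. The idempotent $\pi$ is a restriction of the tautological idempotent on $T^*X^{(1)}\times_{\fk^{*(1)}}\fk^*$. By \ref{conn}, its rank is the multiplicity of some character of $u_0(\fk)$ in $A_x$, for general $x$. By \ref{generic}, $\fk_x$ is constant on a dense open set, so it acts trivially on $X$. It vanishes because $K^{(1)}$ acts freely on $\Omega$. By \ref{mult}, every character then occurs in $A_x$ exactly $p^{n-\dim K}$ times.
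\end{proof}

\subsection{Descent of the splitting}

\begin{thm}\label{main2}(Main Theorem 2)
Let $p>2$, let $c$ be computed for the action of $G\times K$, and let $E$, $\mU$ and $S$ be those of $G$. The index of $\mU\otimes\mA_\lambda^{op}$ on $\mmM\times_{\fg^{*(1)}}E$ divides $p^c$. If $X$ is separably spherical for $G\times K$, then this algebra is $G$-equivariantly trivial. In that case $\mA_\lambda$ is trivial on $\mmM\times_{\fg^{*(1)}}S$ and on the formal neighborhood of every fiber of $\mmM\to\fg^{*(1)}$.
\end{thm}
\begin{proof}
Admissibility depends only on the derived group. So tensoring with the character $\lambda$ embeds $E$ in the corresponding cover for $G\times K$, compatibly with the algebras $\mU$. Restrict the modules $\mE^\pm$ of \ref{upper} for $G\times K$ to $\Omega\times_{\fg^{*(1)}}E$. By \ref{corner}, $\mE^\pm\pi$ is a module of reduced rank $m^\pm$ over $\mU\otimes(\pi\mD\pi)^{op}$.

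The algebra $\fk$ acts on $\mE^\pm\pi$ through $\lambda$ both on the left and on the right. By (\ref{hc}), $K_1$ acts trivially. These modules are therefore $G\times K^{(1)}$-equivariant, and they descend to $G$-equivariant $\mU\otimes\mA_\lambda^{op}$-modules whose reduced ranks differ by $p^c$. When $c=0$, apply \ref{det} and pull back to $S$.
\end{proof}

\begin{exa}
For $X=\mathbb{A}^n$ and $G\times K=\mathbb{G}_m^n$, with $\Omega$ a semistable locus on which the action is free, $\mmM$ is the Frobenius twist of a hypertoric variety. The theorem then gives the second main theorem of \cite{St}. For $X=G/N$ and $K=T$, it gives the triviality of $\mD^\lambda_{G/B}$ along Springer fibers from \cite{BMR}. More generally, $X$ may be any $G$-equivariant $K$-torsor over a smooth separably spherical variety, and $\mA_\lambda$ is then a sheaf of twisted differential operators on that variety.
\end{exa}

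\section{Sharpness of the statements}

\subsection{Characteristic two}

Let $p=2$, and let $PGL_2$ act on the plane $\mathbb{P}^2$ of binary quadratic forms $ux^2+vxy+wy^2$. Its Lie algebra acts through the vector fields $v\partial_u$, $v\partial_v$ and $v\partial_w$.

\begin{exa}
On the chart $v=1$, a Borel subalgebra acts through $\partial_w$ and $u\partial_u+w\partial_w$. So $X=\mathbb{P}^2$ is separably spherical. However, all three vector fields vanish on the line $v=0$, so $\mu^{-1}(0)$ contains the restriction of $T^*X$ to that line. In the chart $u=1$, the map $(w,\xi)\mapsto((0,w),\xi\,dw)$ sends $T^*\mathbb{A}^1$ into $\mu^{-1}(0)$ and preserves Liouville forms. By \ref{form}, the pullback of $\mD$ is Morita equivalent to $\mD_{\mathbb{A}^1}$, whose generic fiber is a division algebra of degree $2$. Thus $\mD$ is not trivial on the zero fiber.
\end{exa}

\begin{exa}
The chart $X=\{v\neq0\}\cong\mathbb{A}^2$ is stable under $SL_2$, whose Lie algebra acts through $\partial_u$ and $\partial_w$. A Borel subalgebra acts through $\partial_w$ alone, so $c=1$. Every nonempty fiber of $\mu$ is given by equations $\partial_u^2=a_1^2$ and $\partial_w^2=a_2^2$ with $a_i\in\kk$. On it, $\mD$ is trivialized by $\mO_X$ with the connection $d+a_1du+a_2dw$.
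\end{exa}

So for $p=2$ neither of the first and last conditions of \ref{crit} implies the other.

\subsection{Finite covers}

The cover $E$ is finite when $G$ is a torus. For other groups this cannot be arranged in general, even without equivariance.

\begin{pro}
Let $p>2$, and let $G=SL_2$ act linearly on the separably spherical variety $X=\mathbb{A}^2$. No finite \'etale cover of $\fg^{*(1)}$ pulls back to a cover trivializing $\mD$.
\end{pro}
\begin{proof}
Define $f:\mathbb{A}^1\times\mathbb{G}_m\to T^*X$ by $f(b,z)=\big(z(1,b)^t,\,z^{-1}(b,1)\big)$. Then $f^*\theta=2b\,dz/z+db$. Up to sign, $\mu\circ f$ is the traceless part of $(1,b)^t(b,1)$, which depends only on $b^2$.

Suppose that a cover as in the statement exists. Untwist it, pull it back to the line with coordinate $b^2$, and choose a connected component. Let $Q$ be the pullback of this component to the $b$-line. It is finite \'etale over the $b$-line, and it is connected because it is a ramified double cover of a connected curve. It has an involution $\iota$ with $\iota^*b=-b$ which fixes every point over $b=0$.

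By \ref{form}, $Q\times\mathbb{G}_m$ carries a line bundle with a flat connection of $p$-curvature $(f^*\theta)^{(1)}$. In a rational trivialization, $z\partial_z$ acts as $z\partial_z+\beta$, where
$$\beta^p+(z\partial_z)^{p-1}\beta-\beta=2b^p .$$
The constant term $g\in\kk(Q)$ of the Laurent expansion of $\beta$ in $z$ satisfies $g^p-g=2b^p$. Hence $g$ is a finite surjective map $Q\to\mathbb{A}^1$, and $g+\iota^*g$ is a constant $\kappa\in\Fp$. At any point where $g$ takes a value in $\Fp$, one has $b=0$ and therefore $2g=\kappa$. This is impossible, since $g$ takes both the values $0$ and $1$.
\end{proof}

\end{document}
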